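# A one-induction proof of the Dinev–Weinberg theorem on online contention resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinev and Weinberg showed that a simple rule, which never runs more than $\sqrt k$ ahead of expectation, gives a $(1-O(1/\sqrt k))$-selectable online contention resolution scheme for $k$-uniform matroids. We prove this for the same scheme, with a slightly better bound, by one short induction on a linear inequality. The proof uses only independence and the law of total probability. We also give a short proof of their second theorem, the impossibility result against an almighty adversary.

## 1. Introduction

### Setting

Elements $1,\dots,n$ are *active* independently, with known probabilities $x_i\in[0,1]$ satisfying $\sum_i x_i\le k$. They arrive one at a time and reveal whether they are active. An *online contention resolution scheme* (OCRS) irrevocably selects or rejects each arrival. It may select only active elements, and at most $k$ in total. It is *$c$-selectable* if
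$$\Pr[i\text{ is selected}]\ge c\,x_i\qquad\text{for every }i.$$

A *fixed-order* adversary chooses the arrival order without seeing any random outcome. An *almighty* adversary chooses it knowing the active set and the scheme's coins. The scheme learns the order as the elements arrive.

### Previous results

- Hajiaghayi, Kleinberg and Sandholm [5] implicitly obtained selectability $1-O(\sqrt{\log k/k})$, even against an almighty adversary. Their work also shows that a loss of $\Omega(1/\sqrt k)$ is unavoidable for fixed orders. The OCRS framework is due to Feldman, Svensson and Zenklusen [4].
- Alaei [1] obtained $1-1/\sqrt{k+3}$ for fixed orders, using thresholds computed by a dynamic program. Jiang, Ma and Zhang [6] determined the optimal constant for every $k$.
- Dinev and Weinberg [3] obtained $(1-\frac1{\sqrt k})(1-\frac2{\sqrt k-1})$ for fixed orders with a much simpler scheme. This is their main theorem. They also proved that a loss of $\Omega(\sqrt{\log k/k})$ is unavoidable against an almighty adversary.
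- I also recall recent work of Aminian, Niazadeh and Nuti [2], which obtains $1-\sqrt{2/(\pi k)}+O(1/k)$ with a different, "stationary" scheme.

### What is new

The main contribution is the proof in Section 2, which consists of the invariant $(*)$ below. It applies to the unchanged scheme of [3]. It improves their bound on the blocking probability from $2/(d-1)$ to $2/(d+1)$, and it holds for every real slack $d\ge0$. The constants do not beat those of the other schemes in [1, 2, 6].

Section 3 is independent of Section 2. It reproves the impossibility theorem without symmetrizing the scheme or solving a linear program. Section 4 compares these proofs with earlier ones.

## 2. The main theorem

Fix a real number $d\ge 0$. Suppose that elements arrive in the order $1,\dots,n$ and are *candidates* independently, with probabilities $p_1,\dots,p_n$. Define the *ceiling*
$$h_i=d+p_1+\dots+p_i,\qquad h_0=d.$$
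Let $N_i$ be the number of elements selected among the first $i$, so $N_0=0$. The following is Algorithm$(d,p)$ of [3].

> **Rule.** Select $i$ if and only if $i$ is a candidate and $N_{i-1}+1\le h_i$.

**Theorem 1.** *The rule selects at most $d+\sum_i p_i$ elements, and it selects each $i$ with probability at least $\left(1-\frac{2}{d+1}\right)p_i$.*

**Proof.** The ceiling never decreases, so the rule maintains $N_i\le h_i$. This gives the first assertion. For the second, we show by induction on $i$ that
$$\boxed{\ \Pr[N_i>j]\ \le\ \frac{h_i-j}{d+1}\qquad\text{for every integer }j\le h_i.\ }\tag{$*$}$$
The right side is nonnegative throughout this range.

For $i=0$, the left side is $0$ if $j\ge0$, and the right side is at least $1$ if $j\le-1$.

Let $i\ge1$. If $j+1>h_i$, the left side is $0$, since $N_i\le h_i$. Otherwise $j\le h_i-1\le h_{i-1}$, so the induction hypothesis applies to both $j$ and $j-1$. Condition on whether $i$ is a candidate, which is independent of $N_{i-1}$:
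$$
\begin{aligned}
\Pr[N_i>j]&\le(1-p_i)\Pr[N_{i-1}>j]+p_i\Pr[N_{i-1}>j-1]\\
&\le\frac{h_{i-1}-j+p_i}{d+1}=\frac{h_i-j}{d+1}.
\end{aligned}
$$
This proves $(*)$.

A candidate $i$ is rejected exactly when $N_{i-1}>j$, where $j=\lfloor h_i\rfloor-1$. Since $0\le h_{i-1}-j<2$, this event has probability at most $2/(d+1)$ by $(*)$. It is independent of whether $i$ is a candidate, and the theorem follows. ∎

When $\sum_i p_i\le k-d$, the rule selects at most $k$ elements. In the terminology of [3], it is therefore $(1-\frac dk,\,1-\frac2{d+1})$-selectable, which strengthens their key proposition.

The Dinev–Weinberg OCRS selects an active element $i$ with probability $1-1/\sqrt k$, provided that
$$N_{i-1}+1\le\Big(1-\frac1{\sqrt k}\Big)\sum_{j\le i}x_j+\sqrt k .$$

**Corollary 2 (main theorem of [3]).** *Against a fixed-order adversary, this scheme selects at most $k$ elements and is $c$-selectable with*
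$$c=\Big(1-\frac1{\sqrt k}\Big)\Big(1-\frac2{\sqrt k+1}\Big)\ \ge\ 1-\frac3{\sqrt k}.$$

**Proof.** Number the elements in arrival order. Give each an independent coin with heads probability $1-1/\sqrt k$, and call it a candidate if it is active and its coin shows heads. The scheme is then the rule above, with $d=\sqrt k$ and $p_i=(1-1/\sqrt k)x_i$. Since $d+\sum_i p_i\le k$, Theorem 1 gives both claims. ∎

This completes the proof of the main theorem.

**Why the invariant works.** Below the ceiling, step $i$ replaces the tail function $F(j)=\Pr[N_{i-1}>j]$ by $(1-p_i)F(j)+p_iF(j-1)$. This operation moves any straight line to the right by exactly $p_i$. The ceiling also moves by exactly $p_i$. So a line that starts above the tail function and vanishes at the ceiling keeps both properties.

**The prophet inequality.** For completeness, here is the standard consequence [3, 4]. Let $V_1,\dots,V_n$ be independent nonnegative values with finite means, where $n>k$. Call $i$ active if $V_i$ exceeds a threshold $T\ge0$. Choose $T$, with independent random tie-breaking, so that $k$ elements are active in expectation. The expected sum of the $k$ largest values is at most
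$$kT+\sum_i\mathbb E(V_i-T)^+=\sum_i\mathbb E\big[V_i\mathbf 1\{i\text{ active}\}\big].$$
Given that $i$ is active, its selection is independent of $V_i$. The scheme therefore earns at least a $1-3/\sqrt k$ fraction of this quantity in expectation.

## 3. The almighty adversary

As in [3], we use the instance $n=2k$, $x_i=\frac12$, and an adversary that puts a target element in an unfavourable position among the active ones. The adversary needs to know only the active set, so the bound applies in particular to almighty adversaries.

**Theorem 3.** *Let $a=\lfloor\frac14\sqrt{k\ln k}\rfloor$. Suppose a scheme is $(1-\varepsilon)$-selectable on this instance against every adversary that chooses the order as a function of the active set. Then*
$$\varepsilon\ \ge\ \frac a{4k}\ =\ \Omega\Big(\sqrt{\tfrac{\log k}{k}}\Big).$$

**Proof.** We may assume $a\ge1$. Note that $a\le k/4$. By averaging, the scheme's guarantee also holds against adversaries that use private randomness.

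*A test run.* Give the scheme all $2k$ elements, all active, in uniformly random order. Let $r_t$ be the probability that it rejects the $t$-th arrival. It must reject at least $a$ of the first $k+a$ arrivals, so
$$a\le r_1+\dots+r_{k+a}.\tag{1}$$

*The adversary imitates the test run.* Fix an element $e$ and a position $t$. If $e$ and at least $t-1$ other elements are active, the adversary first presents $t-1$ of those others, chosen and ordered uniformly at random, and then presents $e$. Its remaining choices are arbitrary. Given that $e$ is active, this case has probability
$$q_t=\Pr[\mathrm{Bin}(2k-1,\tfrac12)\ge t-1].$$

Condition on this case. By symmetry, the first $t-1$ arrivals form a uniformly random sequence of distinct elements other than $e$. They are all active, and the sequence is independent of the scheme's coins. Up to time $t$, the scheme's view is thus distributed as in the test run conditioned on $e$ arriving $t$-th. Hence
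$$q_t\cdot\Pr[\text{the test run rejects }e\mid e\text{ arrives }t\text{-th}]\le\varepsilon.$$
Averaging over $e$ gives
$$r_t\le\varepsilon/q_t.\tag{2}$$

*A binomial estimate.* Put $\beta_s=4^{-k}\binom{2k}{k+s}$, which is decreasing for $0\le s\le k$. The standard bound $\beta_0\ge 1/(2\sqrt k)$ follows by induction on $k$ from $\frac{2k+1}{2k+2}\ge\sqrt{\frac k{k+1}}$. Since $k-2a\ge k/2$,
$$\frac{\beta_0}{\beta_{2a}}=\prod_{j=1}^{2a}\Big(1+\frac{2a}{k-2a+j}\Big)\le e^{8a^2/k}\le\sqrt k .$$
Thus $\beta_{2a}\ge1/(2k)$. For every $t\le k+a$, it follows that
$$q_t\ \ge\ \Pr[\mathrm{Bin}(2k,\tfrac12)\ge k+a]\ \ge\ a\beta_{2a}\ \ge\ \frac a{2k}.$$
For $t\le k$ we also have $q_t\ge\frac12$, by the symmetry of the binomial distribution.

Combining these bounds with (1) and (2) gives
$$a\ \le\ \varepsilon\sum_{t=1}^{k+a}\frac1{q_t}\ \le\ \varepsilon\Big(2k+a\cdot\frac{2k}a\Big)=4k\varepsilon.\qquad∎$$

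## 4. Comparison and credit

The proof of the main theorem in [3] has four stages:

1. Couple the selection process to an unconstrained random walk.
2. Identify rejections with the times at which that walk reaches a new integer height.
3. Reverse time to turn this into a barrier event for a martingale.
4. Bound the barrier event using the optional stopping theorem.

The induction for $(*)$ replaces all four stages. It introduces no auxiliary process and invokes no outside theorem.

The other proofs of the rate $1-O(1/\sqrt k)$ that I know concern different schemes, and they also need more work. Alaei [1] defines his thresholds from the evolving distribution. He proves feasibility through a "sand and barrier" process, using a geometric decay invariant and a bound on the mean distance to the barrier. The analysis in [6] uses linear programming and differential equations. As I recall it, [2] constructs a maximum-entropy distribution on feasible sets, implements it online, and compares it with a Poisson distribution.

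The scheme, the hard instance and the idea of repositioning a target element are from [3]. Thinning by independent coins is from [4]. A one-step recursion for the distribution of the number of selections also underlies [1]. Comparing an averaging recursion with a linear function is the classical idea behind gambler's ruin and the discrete maximum principle. To my knowledge, the invariant $(*)$ and its use for this scheme are new. I had no access to the literature beyond [3], so the other attributions and comparisons rest on [3] and on memory. None of the proofs above depends on a cited result.

## References

1. S. Alaei. *Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers.* FOCS 2011; SIAM J. Comput., 2014.
2. M. R. Aminian, R. Niazadeh, P. Nuti. *Stationary online contention resolution schemes.* Preprint, 2026 (cited from memory).
3. A. Dinev, S. M. Weinberg. *Simple and optimal online contention resolution schemes for $k$-uniform matroids.* arXiv, September 2023; ITCS 2024.
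4. M. Feldman, O. Svensson, R. Zenklusen. *Online contention resolution schemes.* SODA 2016.
5. M. T. Hajiaghayi, R. Kleinberg, T. Sandholm. *Automated online mechanism design and prophet inequalities.* AAAI 2007.
6. J. Jiang, W. Ma, J. Zhang. *Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack.* SODA 2022.
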